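\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
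\allowdisplaybreaks

\begin{document}
\title[Negative specific heat of point vortices]{Negative specific heat and condensation in the Onsager model with finitely many point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Onsager vortex model, microcanonical ensemble, negative specific heat, mean field equation, domains of second kind}

\begin{abstract}
We study the Boltzmann entropy $S_N(E)$ of $N$ identical point vortices in a bounded planar domain, on exact energy surfaces and without regularization. We prove that the domain is of second kind if and only if $S_N''(E)>0$ for all $N\ge N_0$ and all $E\ge E_0$. No non degeneracy, convexity or simple connectedness is assumed. We also find the first correction to the limiting inverse temperature $-8\pi$, and the position, size and profile of the vortex condensate, as $N$ and $E$ diverge at arbitrary rates. At energies $\frac1{8\pi}\log N+O(1)$ the vortices outside the condensate obey a Poisson law.
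\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^2\simeq\C$ be a bounded domain of class $C^2$, possibly multiply connected, with Dirichlet Green function
$$G(x,y)=-\frac1{2\pi}\log|x-y|+R(x,y).$$
This article concerns the system of $N$ point vortices of circulation $1/N$ in $\Omega$, whose Hamiltonian is
\begin{equation}\label{ham}
H_N(\bx)=\frac1{2N^2}\Big(\sum_{i\ne j}G(x_i,x_j)+\sum_iR(x_i,x_i)\Big),\qquad \bx=(x_1,\dots,x_N).
\end{equation}
Its entropy per vortex is
\begin{equation}\label{ent}
S_N(E)=\frac1N\log\int_{\Omega^N}\delta(H_N(\bx)-E)\,d\bx,
\end{equation}
and the microcanonical measure $\mathbb P_{N,E}$ is the normalization of $\delta(H_N-E)d\bx$. The inverse temperature is $S_N'$ and the specific heat is $-(S_N')^2/S_N''$.

Onsager \cite{On} predicted that at large energies the temperature is negative and the vortices cluster. The rigorous theory \cite{CLMP1,CLMP2,ES,K1,KL} has mostly dealt with the mean field entropy $S(E)$, which is the maximum of $-\int\omega\log\omega$ among probability densities with $\frac12\iint G\omega\omega=E$. The maximizers are proportional to $e^u$, where
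\begin{equation}\label{mfe}
\Delta u+\rho\frac{e^u}{\int_\Omega e^u}=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The domain is of \emph{second kind} if \eqref{mfe} is solvable for $\rho=8\pi$, and of \emph{first kind} otherwise. Disks are of first kind, while long ellipses and round annuli are of second kind.

Caglioti, Lions, Marchioro and Pulvirenti \cite{CLMP2} discovered that $S$ fails to be concave on domains of second kind. This raised the question whether the specific heat is negative at all large energies. After the conditional result of \cite{B}, the strict convexity of $S$ for large $E$ was proved by Bartolucci, Jevnikar, Lee and Yang \cite{BJLY} for convex domains of second kind. Benedetto, Caglioti and Nolasco \cite{BCN} treated certain dumbbells, and Bartolucci, Yang and Zhang \cite{BYZ}, whose paper is our starting point, treated a model with singular sources. The proofs in \cite{BJLY,BYZ} rest on the uniqueness and non degeneracy of blow-up solutions.

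These results concern a variational problem, and we ask whether the Hamiltonian system \eqref{ham} itself has negative specific heat. A limit theorem at fixed energy cannot decide this. Convergence of $S_N$ says nothing about the sign of $S_N''$. Moreover the effect has size about $e^{-8\pi E}$, which for $E\gg\log N$ is smaller than every power of $1/N$. The closest results for finite $N$ that we know are those of Berman \cite{Be}, who proved \emph{concavity} of an entropy under plurisubharmonicity assumptions, and of Andreasson and Svensson \cite{AS}, who described the collapse of the canonical ensemble on the sphere for fixed $N$. The difficulty of working on the exact energy surfaces of vortex systems is discussed in \cite{K2}.

To state the results, let
$$r(x)=e^{2\pi R(x,x)},\qquad r_*=\max_\Omega r,\qquad \cQ=\{q\in\Omega:\ r(q)=r_*\}.$$
The compact set $\cQ$ may be infinite, and its points may be degenerate maxima. For $q\in\cQ$ set
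\begin{equation}\label{D}
V_q(x)=r_*^{-4}e^{8\pi G(x,q)},\qquad D(q)=\lim_{\delta\to0}\Big(\int_{\Omega\setminus B_\delta(q)}V_q\,dx-\frac\pi{\delta^2}\Big).
\end{equation}
The function $D$ is continuous on $\cQ$. The next statement is due to Chang, Chen and Lin \cite{CCL} for simply connected domains and to Bartolucci and Lin \cite{BL} in general.

\begin{thmA}
If $\Omega$ is of second kind, then $D>0$ on $\cQ$. If $\Omega$ is of first kind, then $\cQ$ is a single point $q$, $D(q)\le0$, and
$$\inf_{u\in H^1_0(\Omega)}\Big(\frac1{16\pi}\int_\Omega|\nabla u|^2-\log\int_\Omega e^u\Big)=-\sigma_*,\qquad\sigma_*:=1+\log(\pi r_*^2).$$
\end{thmA}

Our main result characterizes the domains in which the finite system has negative specific heat at all large energies.

\begin{thm}\label{T1}
The following statements are equivalent:

$(a)$ $\Omega$ is of second kind;

$(b)$ there exist $N_0$ and $E_0$ such that, for all $N\ge N_0$, $S_N$ is smooth on $[E_0,\infty)$ and
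$$S_N''(E)>0,\qquad S_N'(E)<-8\pi\qquad\text{for all }E\ge E_0;$$

$(c)$ there exists $E_0$ such that $S_N$ is convex on $[E_0,\infty)$ for infinitely many $N$.
\end{thm}

The canonical ensemble does not exist at inverse temperatures below $-8\pi$, so the temperatures in $(b)$ have no canonical counterpart. Theorem \ref{T1} is deduced from an expansion which holds in every domain. Define
\begin{equation}\label{eps}
\e^2=r_*^2\exp\Big(-1-\frac{8\pi N}{N-1}E\Big).
\end{equation}

\begin{thm}\label{T2}
The function $S_N$ is smooth above an energy depending only on $\Omega$. Define $D_N(E)$ by
$$S_N'(E)=-8\pi-8\,\e^2D_N(E).$$
Then, as $\min(N,E)\to\infty$,
$$\min_\cQ D-o(1)\le D_N(E)\le\max_\cQ D+o(1),\qquad S_N''(E)\ge64\pi\,\e^2\big(D_N(E)-o(1)\big).$$
\end{thm}

No relation between $N$ and $E$ is required, and the factor $N/(N-1)$ in \eqref{eps} matters once $E$ is comparable to $N$. The length $\e$ is the size of Onsager's cluster, whose profile is the standard bubble
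$$\omega_*(dy)=\frac{dy}{\pi(1+|y|^2)^2}.$$

\begin{thm}\label{T3}
$(i)$ As $\min(N,E)\to\infty$, there are points $a=a(\bx)$ such that, in $\mathbb P_{N,E}$-probability,
$$\dist(a,\cQ)\to0\qquad\text{and}\qquad\frac1N\sum_i\delta_{(x_i-a)/\e}\rightharpoonup\omega_*.$$

$(ii)$ Suppose that $\cQ=\{q\}$, fix $\theta\in\mathbb R$ and let $8\pi E=\log N+\theta$. As $N\to\infty$, the point process $\sum_i\delta_{x_i}$ converges in law, in the vague topology of $\overline\Omega\setminus\{q\}$, to the Poisson process with intensity
$$\frac{e^{-1-\theta}}{\pi r_*^2}\,e^{8\pi G(x,q)}\,dx .$$
\end{thm}

By $(ii)$, the probability that \emph{all} vortices lie in a small ball $B_\delta(q)$ tends to $\exp(-c_\delta e^{-\theta})$ with $c_\delta>0$. Thus $\frac1{8\pi}\log N$ is the sharp threshold for complete condensation. Up to a factor, $D(q)$ is the renormalized number of vortices left outside.

\begin{rem}
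If $D(q)<0$, Theorem \ref{T2} gives $S_N'(E+1)<S_N'(E)$ for all large $N$ and $E$. We do not prove the pointwise inequality $S_N''<0$ in this case, and we do not treat singular sources.
\end{rem}

The proof writes $S_N''$ as a mean plus a variance, using a vector field transversal to the energy surfaces as in Rugh \cite{Ru}. We choose the field so that its divergence is nearly constant, in the spirit of the transport method for log gases \cite{BLS}. The variance can then be discarded, which is why no non degeneracy is needed. Uniformity in $E$ comes from two facts that are exact for each $N$: the cancellation \eqref{cancel} and the recursion \eqref{rec}. Comparing $N$ with $N-1$ particles is a known route to Poisson statistics \cite{La}. Our large deviation bounds refine the H\"older argument of \cite{CLMP1,K1} after fixing the scale and position of the cluster; a related breaking of symmetry is used in \cite{ABS}.

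Throughout, $c,C$ are positive constants independent of $N$ and of the energy, and $\mu(f)=\int f\,d\mu$. We fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.

Section \ref{s2} contains preliminary estimates, and Section \ref{s3} constructs the vector field. Section \ref{s4} describes the condensate, and Section \ref{s5} the vortices outside it. The theorems are proved in Section \ref{s6}.

\section{Preliminary Estimates}\label{s2}

Put $g=2\pi G$, $h=2\pi R$, $h_*=\log r_*$ and $d(x)=\dist(x,\C\setminus\Omega)$, and let $r=0$ outside $\Omega$. The maximum principle and comparison with the Green function of the exterior of a tangent disk give
\begin{equation}\label{G1}
\max\{d(x),|x-y|\}\le e^{h(x,y)}\le|x-y|+Cd(x).
\end{equation}
In particular $r\asymp d$ and $h\le C$. Interior estimates for harmonic functions then yield, for $k+l\ge1$,
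\begin{equation}\label{G2}
|\nabla_x^k\nabla_y^lh|\le C_{kl}\,d(x)^{-k}d(y)^{-l},\qquad|\nabla_xh|\le\frac C{d(x)+|x-y|}.
\end{equation}
For the last bound use $|\nabla_xg|\le2g/d(x)\le C/|x-y|$ when $|x-y|\ge2d(x)$.

For a configuration $\bx$ of distinct points, let $\mu=\frac1N\sum\delta_{x_i}$, let $\xi=\frac1N\sum x_i$, and let $\fd$ be the geometric mean of the distances $|x_i-x_j|$, $i\ne j$. Set
$$M_p=\mu(|x-\xi|^p),\qquad M=\iint|x-y|^{5/2}d\mu d\mu,\qquad\fh=\iint h\,d\mu d\mu,\qquad w=e^{-3\fh}M.$$
We have $M_p\asymp\iint|x-y|^pd\mu d\mu$ for $p\ge1$, and $M_3\le CM\le Cw$. It is convenient to measure the energy by
\begin{equation}\label{Tdef}
T=\frac{4\pi N}{N-1}H_N=-\log\fd+\frac N{N-1}\fh,\qquad t=\frac{4\pi N}{N-1}E,
\end{equation}
so that $\e=\e(t)=r_*e^{-t-1/2}$. Finally put
$$d\fM_N=e^{2(N-1)T}d\bx,\qquad[f]_t=\int f\,\delta(T-t)\,d\fM_N,\qquad F_N(t)=[1]_t .$$
Then $\av f_t=[f]_t/F_N(t)$ is the microcanonical average, and
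\begin{equation}\label{SF}
S_N(E)=-8\pi E+\frac1N\log F_N(t)+\frac1N\log\frac{4\pi N}{N-1}.
\end{equation}

\subsection{The energy surfaces}
On the configurations of distinct points we use the complete Riemannian metric
$$\|v\|^2=\sum_i\frac{|v_i|^2}{r(x_i)^2}+\sum_{i<j}\frac{|v_i-v_j|^2}{|x_i-x_j|^2}.$$
Call a function or tensor field \emph{tame} if, for each $k\ge0$, its $k$-th Euclidean derivative, measured in this metric, is at most $C_kN^{C_k}$. Tameness is preserved by sums, products, contractions and differentiation. By \eqref{G2}, the metric, its inverse and $dT$ are tame, and $\|d\fh\|+\|d\log w\|\le C$.

\begin{lem}\label{grad}
There is $t_0$, depending only on $\Omega$, such that $\|dT\|\ge cN^{-3}$ on $\{T>t_0\}$.
\end{lem}
\begin{proof}
Let $\gamma,c_1>0$ be small. Fix $i$, write $a=x_i$, and let $n(\lambda)=\#\{j:|x_j-a|\le\lambda\}$. Let $s$ maximize $n(\lambda)\lambda^{-\gamma}$ among those $\lambda$ with $n(\lambda)\ge2$, and put $n=n(s)$.

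Suppose first that $s\le c_1d(a)$, and take $v_j=-(x_j-a)\zeta(|x_j-a|/s)$. Then $\|v\|\le CN$ and
$$N(N-1)\,dT[v]=-\sum_{j\ne k}\re\frac{v_j-v_k}{x_j-x_k}+2\sum_{j,k}v_j\cdot\nabla_xh(x_j,x_k).$$
Pairs inside $\overline B_s(a)$ contribute $n(n-1)$ to the first term. Any other nonzero summand has one point in $B_{2s}(a)$ and is at most $Cs/|x_k-a|$ in absolute value, where $x_k$ is the point farther from $a$. These summands total at most
$$Cn(2s)\int_1^\infty\big(n(\lambda s)-n\big)\lambda^{-2}d\lambda\le C\gamma n^2 .$$
By \eqref{G2}, the absolute value of the second term is at most
$$Cn(2s)\,s\int_{d(a)}^\infty n(\lambda)\lambda^{-2}d\lambda\le Cc_1^{1-\gamma}n^2.$$
Hence $N(N-1)dT[v]\ge n(n-1)-n^2/4\ge1$.

In the remaining case $s>c_1d(x_i)$ for every $i$. Then $n(\lambda)-1\le CN(\lambda/d(x_i))^\gamma$ for all $\lambda>0$. Since $g(x_i,x_j)\le\log(1+Cd(x_i)/|x_i-x_j|)$, we get $\sum_{j\ne i}g(x_i,x_j)\le CN$ for every $i$, and so $T\le C$.
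\end{proof}

Thus $\mathcal Y=\operatorname{grad}T/\|dT\|^2$ is a tame field on $\{T>t_0\}$ with $\mathcal YT=1$. Let $\cZ$ be any field with these two properties, $\Psi_\tau$ its flow, and $\cA=\dv\cZ+2(N-1)$ its divergence with respect to $\fM_N$. By completeness, $\Psi_\tau$ maps $\{T=t\}$ diffeomorphically onto $\{T=t+\tau\}$ when both levels exceed $t_0$, and
\begin{equation}\label{transport}
[f]_{t+\tau}=[(f\circ\Psi_\tau)J_\tau]_t,\qquad J_\tau=\exp\int_0^\tau\cA\circ\Psi_{\tau'}\,d\tau'.
\end{equation}
Since $\cA$ is tame and $F_N$ is locally integrable, $F_N$ is finite, positive and smooth on $(t_0,\infty)$. Differentiating twice gives
\begin{equation}\label{der}
(\log F_N)'=\av\cA_t,\qquad(\log F_N)''=\av{\cZ\cA}_t+\av{\cA^2}_t-\av\cA_t^2\ge\av{\cZ\cA}_t .
\end{equation}

\subsection{Random points on the sphere}
Let $|y|_+=(1+|y|^2)^{1/2}$. We give $\C\cup\{\infty\}$ the chordal distance $|y-y'|/(|y|_+|y'|_+)$, and denote minus its logarithm by $\ell(y,y')\ge0$. A chordal ball of radius $\varrho\le1$ has $\omega_*$-measure $\varrho^2$, so $\omega_*(\ell(y,\cdot))=\frac12$. Note that $\ell(y,\infty)=\log|y|_+$. Let $\|\cdot\|_*$ be the Kantorovich norm for this distance. For points $y_1,\dots,y_N$ put
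$$\nu=\frac1N\sum_i\delta_{y_i},\qquad\Lambda=\nu(\log|y|_+),\qquad\cI=\frac1{N(N-1)}\sum_{i\ne j}\ell(y_i,y_j),$$
and define $\cI_m$ like $\cI$, with $\min(\ell,m)$ in place of $\ell$. We call the points \emph{balanced} if $\nu(\overline B_{1+1/N}(0))\ge\frac12$ and $\nu(B)\le\frac12$ for every Euclidean disk $B$ of radius less than $1-1/N$.

Besides the theorems of Sanov and Cram\'er \cite{DZ}, we use two inequalities. The first is the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Bec,CL}. For a probability measure $\nu_0$ with finite relative entropy,
\begin{equation}\label{HLS}
2\iint\ell\,d\nu_0d\nu_0\le1+\Ent(\nu_0|\omega_*),
\end{equation}
with equality only for translates and dilates of $\omega_*$. The second is Finner's inequality \cite{F}. If $f_i\ge0$ are functions of independent random variables and each variable enters at most $p$ of them, then $\mathbb E\prod f_i\le\prod(\mathbb Ef_i^p)^{1/p}$.

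\begin{lem}\label{sphere}
Let $y_1,\dots,y_N$ be independent, and let $y_2,\dots,y_N$ have law $\omega_*$. Given $\delta,A>0$, there are $m,c>0$ such that the following hold for large $N$, uniformly in the law of $y_1$:

$(i)$ $\mathbb E[e^{3N\cI};\ \mathrm{balanced}]\le C^N$;

$(ii)$ $\mathbb P(\cI-\cI_m>\delta)\le e^{-AN}$;

$(iii)$ $\mathbb E[e^{2N\cI};\ \mathrm{balanced},\ \cI\le A,\ \|\nu-\omega_*\|_*+|\cI-\frac12|\ge\delta]\le e^{(1-c)N}$.
\end{lem}
\begin{proof}
Let $\mathcal E=\mathcal E(\alpha,\varrho)$ be the event that no set of chordal diameter at most $\varrho$ contains more than $\alpha N$ points. We claim that, for $m\ge m(\varrho)$,
\begin{equation}\label{finner}
\mathbb E\Big[\exp\Big(\frac{3N}{2\alpha}(\cI-\cI_m)\Big);\ \mathcal E\Big]\le2^N.
\end{equation}
Divide the sphere into finitely many cells of positive area and diameter at most $\varrho/5$, and condition on the cell of each point. Write $i\sim j$ if the cells of $y_i$ and $y_j$ are within distance $\varrho/5$. If the conditioning is compatible with $\mathcal E$, each $i$ is related to at most $p=\alpha N$ indices, itself included. When $e^{-m}\le\varrho/5$, the exponential in \eqref{finner} equals $\prod_if_i$, where
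$$f_i^p=\prod_{j\sim i,\ j\ne i}\exp\Big(\frac{3N}{2(N-1)}\big(\ell(y_i,y_j)-m\big)_+\Big).$$
The coefficient is at most $7/4$. So for large $m$ each factor has conditional mean at most $2$ in either of its variables other than $y_1$, whatever the value of the other variable. Integrating first in the $y_j$ with $j\ne1,i$ and then in $y_i$, we get $\mathbb Ef_i^p\le2^p$. Finner's inequality gives \eqref{finner}.

A set of small chordal diameter either misses $\overline B_{1+1/N}(0)$ or lies in a disk of radius $\frac12$. Hence balanced points satisfy $\mathcal E(\frac12,\varrho)$ for an absolute $\varrho$, and $(i)$ follows. For $(ii)$, use \eqref{finner} and $\mathbb P(\mathcal E^c)\le N2^N\varrho^{2(\alpha N-2)}$, choosing first $\alpha$ and then $\varrho$ small.

For $(iii)$, by compactness it suffices to find for each $(\nu_0,I_0)\ne(\omega_*,\frac12)$ a neighborhood $O$ with
$$\limsup\frac1N\log\mathbb P\big(\text{balanced},\ (\nu,\cI)\in O\big)<1-2I_0 .$$
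We may assume that $\nu_0(\overline B_1(0))\ge\frac12$ and that $\nu_0(B)\le\frac12$ for all open unit disks, since otherwise the event is empty for small $O$. Among the extremals of \eqref{HLS}, only $\omega_*$ has these properties. If $I_0>\iint\ell\,d\nu_0d\nu_0$, the claim follows from $(ii)$, because $\cI_m\le\iint\min(\ell,m)d\nu d\nu$. Otherwise \eqref{HLS} and its equality case give $\Ent(\nu_0|\omega_*)>2I_0-1$, and Sanov's theorem applies.
\end{proof}

\section{A Pohozaev-type vector field on the phase space}\label{s3}

For $\xi\in\Omega$ write $z=x-\xi$. With $\partial_x$ the complex derivative, let
$$h_2(\xi)=\partial_x^2h(x,\xi)\big|_{x=\xi},\qquad b(\xi)=\frac{4N^2}{N^2-3N+3}\,h_2(\xi).$$
The quadratic Taylor term of the harmonic function $h(\cdot,\xi)$ at $\xi$ is $\re(h_2z^2)$. Fix $c_0$ with $4c_0r\le d$, and consider the planar vector field
\begin{equation}\label{X}
X(x,\xi)=(-z+bz^3)\,\zeta\Big(\frac{|z|}{c_0r(\xi)}\Big)+Y(x,\xi).
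\end{equation}
Here $Y$ is smooth, independent of $N$, and compactly supported in $\Omega\times\Omega$ away from the diagonal. We have $X=-z+bz^3$ for $|z|\le2c_2r(\xi)$, for some $c_2>0$. The field vanishes unless $|z|\le Cr(\xi)$ and $d(x)\ge cr(\xi)$, and its derivatives of order $k$ are $O(r(\xi)^{1-k})$. Let $X_\infty$ be its limit as $N\to\infty$, and for $q\in\cQ$ put
$$\phi_q=V_q^{-1}\dv\big(V_qX_\infty(\cdot,q)\big)-2,\qquad\psi_q=X_\infty(\cdot,q)\cdot\nabla\phi_q .$$

\begin{lem}\label{choice}
The function $\phi_q$ is smooth, $\phi_q=O(|x-q|^3)$, and
\begin{equation}\label{ints}
\int_\Omega\phi_qV_q=-2D(q),\qquad\int_\Omega\psi_qV_q=4D(q)-\int_\Omega\phi_q^2V_q .
\end{equation}
For each $\delta_0>0$ one can choose $Y$ so that $\int_\Omega\phi_q^2V_q\le\delta_0$ for all $q\in\cQ$.
\end{lem}
\begin{proof}
Since $\nabla_xh(q,q)=0$, we have $V_q=|z|^{-4}(1+4\re(h_2z^2)+O(|z|^3))$. Hence $\phi_q=\re((2b-8h_2)z^2)+O(|z|^3)$, and $b=4h_2$ in the limit. The flux of $V_qX_\infty$ into $B_\delta(q)$ is $2\pi\delta^{-2}+O(\delta)$, which gives the first identity. The second follows from $\int\psi_qV_q=-\int\phi_q(\phi_q+2)V_q$, the boundary term on $\partial B_\delta(q)$ being $O(\delta)$.

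The functions $V_q^{-1}\dv(V_qY)$, with $Y\in C_c^\infty(\Omega\setminus\{q\};\mathbb R^2)$, are dense in $L^2(V_qdx)$. Indeed, a function orthogonal to all of them is constant, and $V_q$ is not integrable. So for each $q$ some $Y_q$ gives $\int\phi_q^2V_q<\delta_0$. By dominated convergence the same $Y_q$ works at nearby points of $\cQ$. The condition is convex in $Y$, so a partition of unity in $\xi$ concludes the proof.
\end{proof}

Fix $\delta_0$ and such a $Y$; constants may now depend on them. For a small $\eta_0$, define on the set $\mathcal R=\{\xi\in\Omega,\ M_2\le2\eta_0r(\xi)^2\}$
$$\cX=\big(X(x_1,\xi),\dots,X(x_N,\xi)\big),\qquad P=\cX T .$$
On $\mathcal R$ we have $|d\xi[v]|\le\mu(r)\|v\|\le Cr(\xi)\|v\|$. With the bounds on $X$, and the mean value theorem applied to $X(x_i,\xi)-X(x_j,\xi)$ and its derivatives, this shows that $\cX$ is tame on $\mathcal R$. The cutoff $\chi=\zeta(M_2/(\eta_0r(\xi)^2))$, extended by zero, is tame too. We show below that $P\ge\frac12$ on $\mathcal R$ if $\eta_0$ is small. From now on
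$$\cZ=\chi\,\cX/P+(1-\chi)\mathcal Y,$$
which is tame and satisfies $\cZ T=1$.

\begin{prop}\label{expand}
$(i)$ On $\{T>t_0\}$ we have $|\cA|+|\cZ\cA|\le CN^C\min(1,w)$. Where $M_2<\eta_0r(\xi)^2$, we have $|\cA|+|\cZ\cA|\le CNM_3\,r(\xi)^{-3}$.

$(ii)$ There are continuous functions $\phi,\psi=O(|x-\xi|^3)$ on $\overline\Omega\times\C$, with $\phi(\cdot,q)=\phi_q$ and $\psi(\cdot,q)=\psi_q$ for $q\in\cQ$, such that
$$\cA=N\mu(\phi(\cdot,\xi))+o(NM),\qquad\cZ\cA=N\mu(\psi(\cdot,\xi))+o(NM)$$
uniformly as $N\to\infty$ and $M_1+\dist(\xi,\cQ)\to0$.
\end{prop}
\begin{proof}
In Steps 1 and 2 we work at a point of $\mathcal R$ and take $r(\xi)$ as the unit of length. Let $\Pi_j$ denote the Taylor polynomial of degree $j$ at $\xi$.

\smallskip\noindent{\bf Step 1.} Let $\cL=X(x,\xi)\cdot\nabla_x+X(y,\xi)\cdot\nabla_y$. Call a kernel $\kappa(x,y,\xi)$, symmetric in $x$ and $y$, \emph{admissible} if it and all kernels obtained from it by repeatedly applying $\cL$ and $\nabla_\xi$ have the following properties, uniformly in $N$ and $\xi$. They are bounded; they have bounded derivatives in $x$ for $x\in B_{c_2}(\xi)$, $y\in\Omega$; and they have bounded derivatives in $(x,y)$ on $B_{c_2}(\xi)^2$.

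For such a kernel, applying $I-\Pi_1$ in both variables gives $O(|x-\xi|^2|y-\xi|^2)$. Since $\xi$ is the barycenter of $\mu$, it follows that
\begin{equation}\label{hoeff}
\Theta:=\iint\kappa\,d\mu d\mu=2\mu(\kappa(\cdot,\xi,\xi))-\kappa(\xi,\xi,\xi)+O(M_2^2).
\end{equation}
Suppose that $\kappa(\xi,\xi,\xi)\equiv0$, and call $f=2\kappa(\cdot,\xi,\xi)$ the \emph{one-body part} of $\Theta$. Then $\nabla_\xi\kappa=-\nabla f(\xi)$ at $x=y=\xi$. Moreover
$$\cX\Theta=\iint\cL\kappa\,d\mu d\mu+\mu(X)\cdot\iint\nabla_\xi\kappa\,d\mu d\mu .$$
Put $\tilde M=\min(M_2,M_3)$. Since $X=-z+O(|z|^3)$ and $\cL X=z+O(|z|^3)$, both $\mu(X)$ and $\cX\mu(X)$ are $O(\tilde M)$. Therefore \eqref{hoeff} gives
\begin{equation}\label{three}
\begin{gathered}
\Theta=\mu(f)+O(M_2^2),\qquad\cX\Theta=\mu(\cL f)+O\big(M_2^2+|\nabla f(\xi)|\tilde M\big),\\
\cX^2\Theta=\mu(\cL^2f)+O(M_2^2+\tilde M).
\end{gathered}
\end{equation}
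All three quantities are $O(M_2)$. Also $M_2^2\le M_1M_3$, and the quadratic Taylor term of $\cL^jf$ is $(-2)^j$ times that of $f$.

\smallskip\noindent{\bf Step 2.} Omitting the argument $\xi$, let
$$k(x,y)=-\re\frac{X(x)-X(y)}{x-y}-1+\cL h(x,y),$$
where the first term means $-\frac12\dv_xX$ on the diagonal, along which $\cL$ acts. This kernel is admissible. For $\cL h$ this follows from \eqref{G2}. For the quotient $Q_W=(W(x)-W(y))/(x-y)$ it follows from $\cL Q_W=Q_{\cL W}-Q_WQ_X$, since all the fields $W$ that arise are Lipschitz, and polynomial in $z$ near $\xi$. Differentiating \eqref{Tdef} gives
$$P-1=\frac N{N-1}\iint k\,d\mu d\mu+\frac1{N-1}\,\mu\Big(1+\frac12\dv_xX\Big).$$
The divergence of $\cX$ with respect to $\fM_N$ is
$$\cB=N\mu(\dv_xX+2)+\mu(\dv_\xi X-2)+2(N-1)(P-1).$$
Step 1 applies to $P-1$ and to $\cB/N$; in particular $P\ge\frac12$ for small $\eta_0$. Let $f_P$ and $f_\cB$ be their one-body parts. The quadratic terms of $k(\cdot,\xi)$, $\dv_xX$ and $\dv_\xi X$ are, respectively,
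$$-\re((b+2h_2)z^2),\qquad6\re(bz^2),\qquad-6\re(bz^2).$$
So the quadratic term of $f_P$ is $\re(pz^2)$, where $(N-1)p=3b-2N(b+2h_2)$, and that of $Nf_\cB$ is $(N-1)\re((6b+2p)z^2)$. Our choice of $b$ is equivalent to
\begin{equation}\label{cancel}
(N-1)(6b+2p)=-2p .
\end{equation}
Where $M_2<\eta_0$ we have $\cA=\cB/P-\cX P/P^2$, and hence
$$\cA=\cB-\cX P+O(NM_2^2),\qquad\cZ\cA=\cX\cB-\cX^2P+O(NM_2^2).$$
Insert \eqref{three}. The linear Taylor terms have zero $\mu$-mean, and by \eqref{cancel} the quadratic terms cancel exactly. Thus
\begin{equation}\label{Aexp}
\begin{aligned}
\cA&=N\mu\big((I-\Pi_2)f_\cB\big)+O\big((1+NM_1)M_3\big),\\
\cZ\cA&=N\mu\big((I-\Pi_2)\cL f_\cB\big)+O\big((1+NM_1+N|\nabla f_\cB(\xi)|)M_3\big).
\end{aligned}
\end{equation}

\smallskip\noindent{\bf Step 3.} The second bound in $(i)$ follows from \eqref{Aexp}. By \eqref{G1} and Jensen's inequality, $e^{\fh}\le C(r(\xi)+M_1)$. If $M_2<\eta_0r(\xi)^2$, this gives $M_3r(\xi)^{-3}\le Cw$. Otherwise it gives $e^{3\fh}\le CM_3$, so $w\ge c$. Together with tameness, this proves the first bound.

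For $\xi$ in a compact neighborhood of $\cQ$, $f_\cB$ converges smoothly as $N\to\infty$ to
$$f_\infty=\dv_xX_\infty+4X_\infty\cdot\nabla_xg(\cdot,\xi)-2,$$
which is $\phi_q$ when $\xi=q\in\cQ$. Let $\phi=(I-\Pi_2)f_\infty$ and $\psi=(I-\Pi_2)(X_\infty\cdot\nabla f_\infty)$, cut off in $\xi$ away from $\cQ$. Since $\nabla f_\cB(\xi)\to0$ in the limit under consideration, $(ii)$ follows from \eqref{Aexp}.
\end{proof}

\section{Concentration at high energy}\label{s4}

Given $a\in\C$ and $s>0$, let $y_i=(x_i-a)/s$, and form $\nu,\Lambda,\cI$ from these points. A direct computation from \eqref{Tdef} gives
\begin{equation}\label{gauge}
\fd=se^{2\Lambda-\cI},\qquad d\fM_N=\pi^N\fd^2e^{2N(\cI+\fh)}\,d\omega_*^{\otimes N}.
\end{equation}
Let $\cG(\eta)$ be the set of configurations for which there are $q\in\cQ$, $a$ and $s$ with
$$\mu(|x-q|)<\eta,\qquad\fh>h_*-\eta,\qquad\|\nu-\omega_*\|_*<\eta .$$
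Let $\cG_t^*(\eta)$ be the subset where they can be chosen so that also
$$|\Lambda-\tfrac12|<\eta,\qquad|\log(s/\e(t))|<\eta .$$
On $\cG(\eta)$, the quantities $s$ and $|a-q|$ tend to zero with $\eta$.

\begin{lem}\label{flow}
There is $\eta_1>0$ such that, if $T>t_0+1$, $\mu(|x-q|)<\eta_1$ for some $q\in\cQ$, and $|\tau|\le1$, then:

$(i)$ $\Psi_\tau$ moves each $x_i$ by $O(|\tau|)$ and each $x_i-x_j$ by $O(|\tau||x_i-x_j|)$;

$(ii)$ $|\log J_\tau|\le CN|\tau|M_3$;

$(iii)$ if $\bx\in\cG(\eta)$ with $\eta\le\eta_1$, then $\Psi_\tau\bx\in\cG(\eta+C|\tau|)$, and likewise for $\cG^*_t$.
\end{lem}
\begin{proof}
While $M_2<\eta_0r(\xi)^2$, all vortices move with the same uniformly Lipschitz field $X(\cdot,\xi)/P$. Hence $(i)$ holds, $M_2$ stays $O(\eta_1)$, and $|\dot\xi|\le CM_2$. So the orbit stays in that region, and $(ii)$ follows from Proposition \ref{expand}. For $(iii)$, keep $q$ and $s$, and translate $a$ with a vortex lying in $B_{2s}(a)$. Each $y_i$ then moves by $O(|\tau||y_i|_+)$, and $\fh$ changes by $O(|\tau|)$.
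\end{proof}

\begin{prop}\label{LD}
For each $\eta>0$ there is $c>0$ such that, whenever $N$ and $t$ are large enough,
\begin{gather}
F_N(t)\ge e^{(\sigma_*-\eta)N},\qquad\av w_t\le C^Ne^{-2t},\label{LD1}\\
\av{\one_{\cG_t^*(\eta)^c}}_t+e^{2t}\av{w\one_{\cG(\eta)^c}}_t\le e^{-cN}.\label{LD2}
\end{gather}
\end{prop}
\begin{proof}
{\bf Step 1: the lower bound.} Let $\delta$ be small and then $\varrho$ large. Apply the law of large numbers to $\omega_*$ conditioned on $B_\varrho(0)$. It shows that the set where all $|y_i|<\varrho$ and $|\cI-\frac12|+|\Lambda-\frac12|<\delta$ has $\omega_*^{\otimes N}$-measure at least $e^{-\delta N}$. Take $s=\e$, and let $a$ range over a maximal $2\varrho\e$-separated subset of $B_\delta(q)$, with $q\in\cQ$. This produces at least $c_\delta\e^{-2}$ disjoint sets of configurations, on which $|\fh-h_*|\le C\delta$ and $|T-t|\le C\delta$. By \eqref{gauge}, their union has $\fM_N$-measure at least $e^{(\sigma_*-C\delta)N}$. On this union $M_3=O(\varrho^3\e^3)$. So \eqref{transport} and Lemma \ref{flow}$(ii)$ give $F_N(t)\ge e^{(\sigma_*-C\delta)N}$.

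\smallskip\noindent{\bf Step 2: reduction to the sphere.} Let $\Sigma=\{|T-t|\le1/N\}$ and
$$I_1=\fM_N\big(\Sigma\setminus\cG_t^*(\eta)\big),\qquad I_2=e^{2t}\int_{\Sigma\setminus\cG(\eta)}w\,d\fM_N .$$
Let $\overline B_{s_0}(a_0)$ be a smallest disk containing at least $N/2$ vortices. The $y_i$ are balanced whenever $|a-a_0|\le s_0/N$ and $s_0\le s\le(1+1/N)s_0$. Hence, for every configuration,
$$1\le CN^3\iint_{|a|,\,s\le C}\one_{\rm balanced}\,\frac{da\,ds}{s^3}.$$
Insert this in $I_1$ and $I_2$, and use \eqref{gauge}.

In $I_1$ we use $\fd^2\le s^2e^{4\Lambda}$, and set $\tilde\Lambda=\Lambda$ and $\upsilon=t+\log s$.

In $I_2$ we use $\fd\le Ce^{-t}$ and $M\le C\mu(|x-a|^{5/2})$. By symmetry the last average can be replaced by $|x_1-a|^{5/2}$, and
$$|x_1-a|^{5/2}\,\omega_*(dy_1)\le s^2|x_1-a|^{-3/2}dx_1 .$$
Here we freeze $x_1$, and set $\tilde\Lambda=\Lambda-\frac1N\log|y_1|_+$ and $\upsilon=t+\log s+\frac2N\log|y_1|_+$.

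In both cases put $\Xi=\tilde\Lambda+\cI+|\fh|$. By \eqref{Tdef} and \eqref{gauge}, $|\upsilon|\le1+2\Xi$ on $\Sigma$. For fixed $a$ and $x_1$ we have $\partial\upsilon/\partial\log s\ge1-2/N$, so $\int e^{-|\upsilon|}ds/s\le C$. Multiplying the integrands by $e^{1+2\Xi-|\upsilon|}\ge1$, we obtain
\begin{equation}\label{Ik}
I_k\le CN^3\pi^N\sup\mathbb E\big[e^{2N(\cI+\fh)+6\Xi};\ \mathcal F_k\big],\qquad k=1,2.
\end{equation}
The expectation is as in Lemma \ref{sphere}, with $y_1$ of law $\omega_*$ for $k=1$ and frozen for $k=2$. The event $\mathcal F_k$ is that the points are balanced and $\bx$ lies in the domain of $I_k$. The supremum is over $a$, $s$ and, for $k=2$, over $x_1$.

\smallskip\noindent{\bf Step 3: the expectation.} We have $\fh\le C$ and $\mathbb Ee^{N\tilde\Lambda}\le C^N$. Lemma \ref{sphere}$(i)$ and H\"older's inequality with exponents $5/4$ and $5$ give
$$\mathbb E\big[e^{2N(\cI+\fh)+N\Xi/5};\ \text{balanced},\ \bx\in\Omega^N\big]\le C^N.$$
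Step 2 without the removal of $\cG(\eta)$ therefore yields $\int_\Sigma w\,d\fM_N\le C^Ne^{-2t}$. It also follows that, for a large constant $A$, the event $\Xi>A$ contributes at most $e^{(\sigma_*-1)N}$ to \eqref{Ik}.

Assume now $\Xi\le A$. Then $s\le Ce^{-t}$ and
$$\mu(\{|x-a|>\sqrt s\})\le\frac1N+\frac{2A}{\log(1/s)}=o(1).$$
Thus $M_1=o(1)$. By Jensen's inequality, \eqref{G1} and the continuity of $h$, we get $e^\fh\le r(\xi)+o(1)$, and so $\fh\le h_*+o(1)$. For small $\delta$ we discard three events in turn. Each contributes at most $e^{(1+2h_*-c)N}$ to the expectation in \eqref{Ik}.

The first is $\|\nu-\omega_*\|_*+|\cI-\frac12|\ge\delta$, by Lemma \ref{sphere}$(iii)$. Off this event $e^{2N\cI}\le e^{(1+2\delta)N}$, so we can next discard $\fh\le h_*-2\delta$. The third, for $k=1$ only, is $|\Lambda-\frac12|\ge\eta/4$. By Cram\'er's theorem its probability is at most $e^{-c'N}$ with $c'$ independent of $\delta$, and we take $\delta<c'/4$.

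On the remaining set $r(\xi)\ge r_*e^{-2\delta}-o(1)$, so $\xi$ is close to $\cQ$ and $\bx\in\cG(\eta)$ if $\delta$ is small. For $k=1$ the identity $\log s=-T-2\Lambda+\cI+\frac N{N-1}\fh$ shows that $\bx\in\cG^*_t(\eta)$. Hence nothing remains of $\mathcal F_k$, and $I_1+I_2\le e^{(\sigma_*-c)N}$.

\smallskip\noindent{\bf Step 4: back to the surface.} For $0\le\tau\le N^{-C}$, the flow changes $w$ by at most a factor $2$, and $J_\tau\ge\frac12$. By Lemma \ref{flow}$(iii)$ applied to $\Psi_{-\tau}$, it maps the complement of $\cG(2\eta)$ into that of $\cG(\eta)$, and likewise for $\cG^*_t$. So \eqref{transport} transfers the bounds on $\Sigma$ to $\{T=t\}$, with $2\eta$ for $\eta$ and the loss of a factor $4N^C$. Dividing by the lower bound of Step 1 finishes the proof.
\end{proof}

\begin{cor}\label{apriori}
On $\cG_t^*(\eta)$ we have $tM_3\to0$ uniformly as $\eta\to0$ and $t\to\infty$. Moreover $(\log F_N)'(t)=o(N/t)$ as $\min(N,t)\to\infty$.
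\end{cor}
\begin{proof}
On $\cG^*_t(\eta)$ we have $\nu((\log|y|_+-m)_+)\le\frac12e^{-2m}+C_m\eta$ for each $m$, and $\log(1/s)=t+O(1)$. Hence $\mu(\{|x-a|>\sqrt s\})=o(1/t)$, which gives the first claim. For $t\le N^2$, the second follows from the first, \eqref{der}, Proposition \ref{expand}$(i)$ and \eqref{LD2}. For $t\ge N^2$, \eqref{LD1} gives $|\av\cA_t|\le C^Ne^{-2t}=o(N/t)$.
\end{proof}

\section{The vortices outside the condensate}\label{s5}

In this section $N\to\infty$ and $t\to\infty$ along an arbitrary sequence. Choose $\eta\to0$, with $\eta\ge\min(N,t)^{-1/4}$, so slowly that the left side of \eqref{LD2} is at most $e^{-\sqrt N}$ for both $N$ and $N-1$ vortices and at all levels above $t/2$. Put
$$L=\eta^{-1/2},\qquad K=\eta^{-1/4},\qquad t_1=\frac N{N-2}\,t .$$
Let $\av\cdot^L_{N,t}$ be the $\fM_N$-average over the shell $\{|T-t|\le L/N\}$. By Corollary \ref{apriori}, $F_N$ and $F_{N-1}$ are constant up to a factor $1+o(1)$ within distance $Ct/N$ of $t$. This range contains $t_1$ and the shells around $t$ and $t_1$. In particular the shell has measure $(2L/N)F_N(t)(1+o(1))$.

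We write $\bx=(x_1,\bx')$ and mark with a prime the quantities formed from the $N-1$ vortices $\bx'$. Let
$$U(x)=\int g(x,y)\,d\mu'(y)+\frac{h(x,x)}{2(N-1)} .$$
Then we have the exact identities
\begin{equation}\label{rec}
NT=(N-2)T'+2U(x_1),\qquad d\fM_N=e^{-2T+4U(x_1)}\,dx_1\,d\fM_{N-1}(\bx').
\end{equation}
Let $\cG'=\cG(\eta')$ and $\cG''=\cG^*_t(\eta')$ be the good sets for $N-1$ vortices. Here $\eta'\ge2\eta$ tends to zero and is chosen so that $\bx\in\cG(\eta)$ implies $\bx'\in\cG'$, and $\bx\in\cG_t^*(2\eta)$ implies $\bx'\in\cG''$. This is possible because $h\le C$, $\Lambda'\le\frac N{N-1}\Lambda$, and $\Lambda$ is lower semicontinuous in $\nu$.

\begin{lem}\label{pot}
Uniformly for $\bx'\in\cG'$, with associated $q,a,s$, we have $T'\to\infty$ and
\begin{equation}\label{dyadic}
\int_{\{x\in\Omega:\ \lambda\le s+|x-a|\le2\lambda\}}e^{\gamma U}dx\le C\lambda^{2-\gamma}\qquad(\lambda\ge s,\ 3\le\gamma\le5).
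\end{equation}
Moreover $e^{4U}-r_*^4V_q\to0$ in $L^1(\Omega\setminus B_\delta(q))$ for each $\delta>0$. Uniformly for $\bx'\in\cG''$ we have $e^{-2t}\int_\Omega e^{4U}\to e^{\sigma_*}$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{Tdef}, $\fd'\le C\eta'$ and $\fh'\ge h_*-\eta'$.

Cover the region in \eqref{dyadic} by boundedly many disks $B$ of radius $c\lambda$ centered in it. The rescaled doubled disks have chordal diameter $O(c)$, so $\mu'(2B)\le\frac14$ for a small fixed $c$. By $h\le C$ and Jensen's inequality, $e^{\gamma U(x)}$ is bounded on $B$ by $C\lambda^{-\gamma}$ times an average of $(\lambda/|x-y|)^{5/4}$ over $y\in2B$. This proves \eqref{dyadic}.

Weak convergence of $\mu'$ gives $U-g(\cdot,q)\to0$ in $L^1(\Omega)$, and \eqref{dyadic} provides the uniform integrability needed for the next claim. Finally, on $\cG''$,
$$U(a+sy)+\log s=\nu'(\ell(y,\cdot))-\log|y|_+-\Lambda'+h_*+o(1)\to h_*-\log|y|_+$$
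in $L^1_{\rm loc}(\C)$. With \eqref{dyadic} this yields $s^2\int e^{4U}\to\pi r_*^4$, while $s^2e^{2t}\to r_*^2/e$.
\end{proof}

Let $\varphi(x,\xi)=O(|x-\xi|^3)$ be continuous on $\overline\Omega\times\C$. Denote by $\hat\varphi$ a bounded continuous extension to $\C$ of the function $\cQ\ni q\mapsto\int_\Omega\varphi(\cdot,q)V_q$.

\begin{prop}\label{cavity}
Uniformly for measurable $f=f(\bx')$ with $0\le f\le1$:

$(i)$ $F_N(t)/F_{N-1}(t)\to e^{\sigma_*}$ and $\av f^L_{N,t}=\av f^L_{N-1,t}+o(1)$;

$(ii)$ $\av M^L_{N,t}\le C\e^2$;

$(iii)$ $\av{\varphi(x_1,\xi)f}^L_{N,t}=\dfrac{\e^2}\pi\Big(\av{\hat\varphi(\xi')f}^L_{N-1,t_1}+o(1)\Big)$.
\end{prop}
\begin{proof}
We first prove an upper bound. On the part of the shell where $k\le U(x_1)<k+1$, $k\in\mathbb Z$, \eqref{rec} confines $T'$ to within $(L+2)/(N-2)$ of $t+2(t-k)/(N-2)$. For $0\le k\le t$ this center lies in $[t,t_1]$. On $\cG'$ the level $T'$ is large, so Corollary \ref{apriori} gives
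$$F_{N-1}(T')\le CF_{N-1}(t)\,e^{\dist(k,[0,t])/8}.$$
Consequently, for every $\Phi(\bx)\ge0$ supported in $\{\bx'\in\cG'\}$,
\begin{equation}\label{slice}
\av\Phi^L_{N,t}\le Ce^{-2t}\frac{F_{N-1}(t)}{F_N(t)}\sum_{k\in\mathbb Z}e^{\dist(k,[0,t])/8}\sup_{\bx'}\int_{\{k\le U<k+1\}}\Phi\,e^{4U}dx_1 .
\end{equation}

$(i)$ The event $\bx'\notin\cG''$ has probability $o(1)$ in both shells. On $\cG''$ we have $s\asymp e^{-t}$, so \eqref{dyadic} with $\gamma=3$ and $\gamma=5$ gives
$$e^{-2t}\int_{\{k\le U<k+1\}}e^{4U}\le Ce^{-|k-t|}.$$
By \eqref{slice}, the part where $|U(x_1)-t|>K$ contributes $o(F_{N-1}/F_N)$. Where $|U(x_1)-t|\le K$, the shell condition lies between the two conditions $(N-2)|T'-t|\le L\pm2K$. These do not involve $x_1$. Since $K=o(L)$, they differ from the shell for $N-1$ vortices by sets of relative measure $o(1)$. Integrating in $x_1$ with Lemma \ref{pot}, we find
$$\av f^L_{N,t}+o(1)=\frac{F_{N-1}(t)}{F_N(t)}\Big(e^{\sigma_*}\av f^L_{N-1,t}+o(1)\Big).$$
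Taking $f=1$ gives the first claim, and the second follows.

$(ii)$ Let $\lambda_i$ be the smallest radius such that $\overline B_{\lambda_i}(x_i)$ contains more than $N/2$ vortices. Any two of these disks meet, so $M\le\frac CN\sum\lambda_i^{5/2}$. If $\bx'\in\cG'$, then $\lambda_1\le2s+|x_1-a|$. By symmetry and \eqref{LD2},
$$\av M^L_{N,t}\le C\av{(s+|x_1-a|)^{5/2}\one_{\cG'}}^L_{N,t}+o(\e^2).$$
Summing \eqref{dyadic} over dyadic $\lambda$, with $\gamma=4\pm\frac14$, gives
\begin{equation}\label{tail}
\int_{\{k\le U<k+1\}}(s+|x-a|)^{5/2}e^{4U}dx\le Ce^{-|k|/4}.
\end{equation}
Now use \eqref{slice} and $(i)$.

$(iii)$ By $(ii)$, the region $|x_1-\xi|\le2\delta$ contributes $O(\delta^{1/2}\e^2)$. So we may assume that $\varphi$ vanishes for $|x-\xi|\le\delta$. By symmetry and \eqref{LD2}, the event $\bx'\notin\cG'$ contributes $o(\e^2)$. On $\cG'$, the points $\xi$, $\xi'$ and $a$ are within $o(1)$ of $q$. Hence \eqref{slice} and \eqref{tail} show that the part where $|U(x_1)|>K$ contributes $o(\e^2)$. Where $|U(x_1)|\le K$, the shell condition lies between the two conditions $(N-2)|T'-t_1|\le L\pm2K$. Arguing as in $(i)$, we obtain
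$$\av{\varphi(x_1,\xi)f}^L_{N,t}=e^{-2t}\,\frac{F_{N-1}(t_1)}{F_N(t)}\,r_*^4\,\av{\hat\varphi(\xi')f}^L_{N-1,t_1}+o(\e^2).$$
Finally $F_{N-1}(t_1)/F_N(t)\to e^{-\sigma_*}$ and $e^{-2t-\sigma_*}r_*^4=\e^2/\pi$.
\end{proof}

\begin{cor}\label{one}
We have $\av M_t\le C\e^2$. Along a subsequence there is a probability measure $\varpi$ on $\cQ$ such that, for every $\varphi$ as above,
$$\e^{-2}\av{\mu(\varphi(\cdot,\xi))}_t\to\frac1\pi\int_\cQ\int_\Omega\varphi(x,q)V_q(x)\,dx\,d\varpi(q).$$
\end{cor}
\begin{proof}
Let $|\tau|\le L/N$. By Lemma \ref{flow}, on $\cG(2\eta)$ we have $J_\tau=1+O(L\eta)=1+o(1)$, and $\Psi_\tau$ changes both $M$ and $\mu(\varphi(\cdot,\xi))$ by $o(M)$. Moreover the image of $\cG(2\eta)\cap\{T=t\}$ contains $\cG(\eta)\cap\{T=t+\tau\}$. By \eqref{transport} and \eqref{LD2}, we first get $\av M_t\le2\av M^L_{N,t}+o(\e^2)$. We then get that the surface and shell averages of $\mu(\varphi(\cdot,\xi))$ differ by $o(\e^2)$. Apply Proposition \ref{cavity} with $f=1$, and let $\varpi$ be a limit of the laws of $\xi'$ under $\av\cdot^L_{N-1,t_1}$. It is supported in $\cQ$ by \eqref{LD2}.
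\end{proof}

\section{Proof of the main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{T2}]
Smoothness was shown in Section \ref{s2}. Fix $\delta_0$ and a sequence with $N,t\to\infty$, and pass to the subsequence of Corollary \ref{one}. By Proposition \ref{expand}$(i)$ and \eqref{LD2}, the complement of $\cG(\eta)$ contributes $O(N^Ce^{-\sqrt N}\e^2)$ to $\av\cA_t$ and to $\av{\cZ\cA}_t$. On $\cG(\eta)$ we use Proposition \ref{expand}$(ii)$ and Corollary \ref{one}. With $\bar D=\int D\,d\varpi$, \eqref{der} and \eqref{ints} give
$$\frac{(\log F_N)'(t)}{N\e^2}\to-\frac2\pi\bar D,\qquad\liminf\frac{(\log F_N)''(t)}{N\e^2}\ge\frac{4\bar D-\delta_0}\pi .$$
By \eqref{SF}, this means that $D_N(E)\to\bar D$ and
$$\liminf\big(\e^{-2}S_N''(E)-64\pi D_N(E)\big)\ge-16\pi\delta_0 .$$
Since the sequence and $\delta_0$ were arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
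If $(a)$ holds, then $\min_\cQ D>0$ by Theorem A, and $(b)$ follows from Theorem \ref{T2}. Clearly $(b)$ implies $(c)$.

Assume $(c)$, and let $N\to\infty$ along the values it provides. By Theorem \ref{T2}, $S_N'(E)\to-8\pi$ as $E\to\infty$ for each large $N$. By convexity, $S_N(E)+8\pi E$ is nonincreasing on $[E_0,\infty)$. By \eqref{SF} and \eqref{LD1} it is therefore at least $\sigma_*-o(1)$ there. Hence
$$\int_{\{E_0\le H_N\le E_0+1\}}e^{8\pi NH_N}d\bx\ge e^{(\sigma_*-o(1))N}.$$
By compactness there are a probability measure $\omega$ on $\overline\Omega$ and $E\in[E_0,E_0+1]$ such that every neighborhood $O$ of $(\omega,E)$ satisfies
\begin{equation}\label{vol}
\limsup\frac1N\log\big|\{\bx:(\mu,H_N)\in O\}\big|\ge\sigma_*-8\pi E .
\end{equation}
By Sanov's theorem $\omega$ is a density, and $-\int\omega\log\omega\ge\sigma_*-8\pi E$.

Now take $y_i=x_i$. Then $d\bx\le C^Nd\omega_*^{\otimes N}$ and $g\le\ell+C$, so
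$$4\pi H_N\le\iint\min(g,m+C)\,d\mu d\mu+(\cI-\cI_m)+C/N .$$
The truncated kernel is bounded and continuous $\omega\otimes\omega$-almost everywhere. So Lemma \ref{sphere}$(ii)$ and \eqref{vol} force $E\le\frac12\iint G\omega\omega$. As $\omega$ has finite entropy, $u=8\pi\int G(\cdot,y)\omega(y)dy$ belongs to $H^1_0(\Omega)$. Jensen's inequality gives $\log\int e^u\ge\int\omega u-\int\omega\log\omega$, whence
$$\frac1{16\pi}\int|\nabla u|^2-\log\int e^u\le\int\omega\log\omega-4\pi\iint G\omega\omega\le-\sigma_* .$$
If $\Omega$ were of first kind, Theorem A would make $u$ a minimizer, and hence a solution of \eqref{mfe} with $\rho=8\pi$. This contradiction proves $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part $(i)$ follows from \eqref{LD2}, since replacing $s$ by $\e$ changes $\nu$ by $O(\eta)$ on $\cG^*_t(\eta)$.

In part $(ii)$ we have $t=O(\log N)$, and $\frac{N\e^2}\pi V_q\,dx$ converges to the stated intensity, which we call $\mathfrak n$. Let $\varphi\ge0$ be continuous on $\overline\Omega$ and vanish near $q$. For $0\le\lambda\le1$ put $f_\lambda=\exp(-\lambda\sum_i\varphi(x_i))$, for any number of vortices.

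Let $|\tau|\le Ct/N$. By Lemma \ref{flow} and Corollary \ref{apriori}, on $\cG^*_t(2\eta)$ we have $J_\tau=1+o(1)$, and $\Psi_\tau$ changes $\sum\varphi(x_i)$ by $o(NM)$. The mean of $NM$ is bounded, and $F_N(t+\tau)/F_N(t)\to1$. So by \eqref{transport}, the means of $f_\lambda$ over all surfaces and shells within $Ct/N$ of $t$ agree up to $o(1)$. The same holds with $N-1$ vortices.

Let $\Phi(\lambda)=\av{f_\lambda}^L_{N,t}$. Since $\av{\varphi(x_1)}^L_{N,t}\to0$, Proposition \ref{cavity}$(i)$ and the previous paragraph give $\av{f_\lambda}^L_{N-1,t_1}=\Phi(\lambda)+o(1)$. We apply Proposition \ref{cavity}$(iii)$ to $\varphi e^{-\lambda\varphi}$ multiplied by a cutoff in $\xi$ around $q$; the cutoff causes an error $O(Ne^{-\sqrt N})$. This gives
\begin{align*}
-\Phi'(\lambda)&=N\av{\varphi(x_1)e^{-\lambda\varphi(x_1)}f_\lambda(\bx')}^L_{N,t}\\
&=\Phi(\lambda)\int\varphi e^{-\lambda\varphi}\,d\mathfrak n+o(1)
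\end{align*}
for each $\lambda$, with uniformly bounded errors. Integrating in $\lambda$, we obtain
$$\av{f_1}_t=\Phi(1)+o(1)\to\exp\Big(-\int(1-e^{-\varphi})\,d\mathfrak n\Big),$$
which is the Laplace functional of the Poisson process with intensity $\mathfrak n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABS} R. Andreasson, R.J. Berman, L. Svensson, Gibbs polystability of Fano manifolds, stability thresholds and symmetry breaking, preprint, 2025.
\bibitem{AS} R. Andreasson, L. Svensson, Critical temperatures and collapsing of two-dimensional Log gases, arXiv:2510.25312.
\bibitem{B} D. Bartolucci, Global bifurcation analysis of mean field equations and the Onsager microcanonical description of two-dimensional turbulence, \emph{Calc. Var. PDE} \textbf{58} (2019), art. 18.
\bibitem{BJLY} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Non degeneracy, mean field equations and the Onsager theory of 2D turbulence, \emph{Arch. Ration. Mech. Anal.} \textbf{230} (2018), 397--426.
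\bibitem{BL} D. Bartolucci, C.S. Lin, Existence and uniqueness for mean field equations on multiply connected domains at the critical parameter, \emph{Math. Ann.} \textbf{359} (2014), 1--44.
\bibitem{BYZ} D. Bartolucci, W. Yang, L. Zhang, Non degeneracy of blow-up solutions of non-quantized singular Liouville-type equations and the convexity of the mean field entropy of the Onsager vortex model with singular sources, arXiv:2409.04664.
\bibitem{Bec} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} \textbf{138} (1993), 213--242.
\bibitem{BLS} F. Bekerman, T. Lebl\'e, S. Serfaty, CLT for fluctuations of $\beta$-ensembles with general potential, \emph{Electron. J. Probab.} \textbf{23} (2018).
\bibitem{BCN} D. Benedetto, E. Caglioti, M. Nolasco, Microcanonical phase transitions for the vortex system, \emph{Math. Mech. Complex Syst.} \textbf{12} (2024), 85--112.
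\bibitem{Be} R.J. Berman, Ensemble equivalence for mean field models and plurisubharmonicity, arXiv:2104.09149.
\bibitem{CLMP1} E. Caglioti, P.L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, \emph{Comm. Math. Phys.} \textbf{143} (1992), 501--525.
\bibitem{CLMP2} E. Caglioti, P.L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, part II, \emph{Comm. Math. Phys.} \textbf{174} (1995), 229--260.
\bibitem{CL} E. Carlen, M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, \emph{Geom. Funct. Anal.} \textbf{2} (1992), 90--104.
\bibitem{CCL} S.Y.A. Chang, C.C. Chen, C.S. Lin, Extremal functions for a mean field equation in two dimension, New Stud. Adv. Math. 2, International Press, 2003, 61--93.
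\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{ES} G.L. Eyink, H. Spohn, Negative-temperature states and large-scale, long-lived vortices in two-dimensional turbulence, \emph{J. Stat. Phys.} \textbf{70} (1993), 833--886.
\bibitem{F} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} \textbf{20} (1992), 1893--1901.
\bibitem{K1} M.K.-H. Kiessling, Statistical mechanics of classical particles with logarithmic interactions, \emph{Comm. Pure Appl. Math.} \textbf{46} (1993), 27--56.
\bibitem{K2} M.K.-H. Kiessling, The Vlasov continuum limit for the classical microcanonical ensemble, arXiv:0902.2413.
\bibitem{KL} M.K.-H. Kiessling, J.L. Lebowitz, The micro-canonical point vortex ensemble: beyond equivalence, \emph{Lett. Math. Phys.} \textbf{42} (1997), 43--56.
\bibitem{La} G. Lambert, Poisson statistics for Gibbs measures at high temperature, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{57} (2021), 326--350.
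\bibitem{On} L. Onsager, Statistical hydrodynamics, \emph{Nuovo Cimento} \textbf{6} (1949), Suppl. 2, 279--287.
\bibitem{Ru} H.H. Rugh, Dynamical approach to temperature, \emph{Phys. Rev. Lett.} \textbf{78} (1997), 772--774.
\end{thebibliography}
\end{document}
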